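# Exponential-algebraic closedness for iterated exponentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zilber's Exponential-Algebraic Closedness conjecture predicts that an algebraic variety meets the graph of the exponential unless a dimension count or a linear relation forbids it. We prove the corresponding statement for high iterates of the exponential. Every broad, additively free variety of dimension $n$ in $\mathbb C^n\times(\mathbb C^\times)^n$ meets the graph of the $k$-th iterate in a Zariski dense set as soon as $k\ge 4n-1$. For products $X\times W$, the bound is $k\ge7$ in every dimension. No general position is assumed.

## 1. Introduction

Let $f$ be a transcendental entire function and let $V\subset\mathbb C^n\times(\mathbb C^\times)^n$ be an irreducible algebraic variety of dimension $n$. The system

$$(\mathbf z,\mathbf w)\in V,\qquad w_j=f(z_j),\quad j=1,\dots,n \tag{1}$$

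has as many equations as unknowns. The *existential closedness* problem for $f$ is to show that (1) has a solution whenever there is no evident obstruction.

For $f=\exp$, Zilber [Zi] conjectured that it is enough for $V$ to be *free* and *rotund*. Free means that no non-trivial integer combination of the $z_j$ and no non-trivial monomial in the $w_j$ is constant on $V$. Rotund means that each integer matrix of rank $r$, acting additively on $\mathbf z$ and multiplicatively on $\mathbf w$, sends $V$ to a set of dimension at least $r$. Bays and Kirby [BK] showed that this conjecture implies the quasiminimality of the complex exponential field.

The conjecture is open; see [As] for its current status. A single equation was treated by Henson and Rubel [HR]. The results for systems restrict the projection of $V$ to $\mathbb C^n$. This projection is dominant in Brownawell and Masser [BM] and in Aslanyan, Kirby and Mantova [AKM]. It is a curve in Mantova and Masser [MM]. Gallinaro [Ga] treats products $L\times W$ with $L$ linear. Equations with iterated exponentials in one unknown were studied by D'Aquino, Fornasiero and Terzo [DFT].

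Unrestricted varieties have been reached by changing the function. Kirby [Ki] blurs the exponential by a dense subgroup, and Koiran [Ko] uses Liouville functions, which are defined by extremely fast converging power series. Arbitrary entire functions are not expected to behave well: Dembner [De] recently constructed one that violates quasiminimality.

Here we take for $f$ an iterate of the exponential. Put $E_0(z)=z$ and $E_{m+1}(z)=e^{E_m(z)}$.

**Example 1.1.** The system

$$E_k(s)+E_k(st)=1,\qquad E_k(t)+E_k(s^2+\sqrt{-1}\,t^3)=1$$

has the form (1), where $V=X\times W$ and $X$ is a non-linear surface in $\mathbb C^4$. It belongs to none of the classes above.

### 1.1. What is proved in this paper

We make two assumptions on $V$. The name of the first comes from the analogous problem for the modular function [AEK].

**Hypothesis 1** (broadness). For each $I\subset\{1,\dots,n\}$, the projection of $V$ to the coordinates $(z_j,w_j)_{j\in I}$ has dimension at least $|I|$.

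**Hypothesis 2** (additive freeness). No non-trivial integer combination of $z_1,\dots,z_n$ is constant on $V$.

Hypothesis 1 says that no subsystem of (1) is overdetermined. Every free rotund variety satisfies both hypotheses. In Section 2 we attach to $V$ an integer $h$, its *depth*, which measures how many times the function is nested in (1).

**Main Theorem.** *Let $V\subset\mathbb C^n\times(\mathbb C^\times)^n$ be an irreducible variety of dimension $n$ satisfying Hypotheses 1 and 2, and let $h$ be its depth. If $k_1,\dots,k_n\ge4h+3$, then the points of $V$ with*

$$w_j=E_{k_j}(z_j),\qquad j=1,\dots,n \tag{2}$$

*are Zariski dense in $V$. In particular, this holds:*

*(a) for every such $V$, if all $k_j\ge4n-1$;*

*(b) for every such $V$ of the form $X\times W$, in any dimension, if all $k_j\ge7$.*

**Remark 1.2.** The bounds do not depend on the degree or the coefficients of $V$. In (b), the varieties $X\subset\mathbb C^n$ and $W\subset(\mathbb C^\times)^n$ are otherwise arbitrary. The same bound holds for all varieties of depth one, where $W$ may vary with the point of $X$.

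**Remark 1.3.** Zilber's conjecture itself concerns $k_j=1$, and we do not prove it. The Main Theorem does give new cases of it.

Introduce the intermediate iterates $y_{j,m}=E_m(z_j)$, $0<m<k_j$, as unknowns. Then (2) becomes a system of the form (1) for $f=\exp$, with a variety $\widetilde V$ of dimension $\sum k_j$. If $V$ is free, so is $\widetilde V$.

The variety $\widetilde V$ is rotund because the logarithmic differentials of its exponential equations are linearly independent. After eliminating the $dy_{j,m}$, this amounts to the non-vanishing of $\bigwedge_j(y_{j,1}\cdots y_{j,k_j-1}\,dz_j-dw_j/w_j)$, which follows from Theorem 2.2.

When $h\ge1$, the additive projection of $\widetilde V$ is neither dominant nor a curve, and $\widetilde V$ is not a product.

**Remark 1.4.** The last step of the proof is a fixed point argument in the spirit of [BM] and [AKM]. It needs some of the orbits $z_j,e^{z_j},e^{e^{z_j}},\dots$ to grow much faster than all the others. We arrange this by sending the other orbits close to $0$. That a small perturbation throws one escaping orbit into the left half-plane is familiar from exponential dynamics since Misiurewicz [Mi]. Here it must be done for any number of algebraically linked orbits at once, in a bounded number of iterations.

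### 1.2. Notations

We write $\mathrm i=\sqrt{-1}$, and $D(c,r)$ for the closed disc of centre $c$ and radius $r$. If $P$ is an open polydisc with equal radii, $\frac12P$ is the closed concentric polydisc of half the radius. For a set $I$ of indices, $\mathbf z_I=(z_j)_{j\in I}$ and $\mathbf w_I=(w_j)_{j\in I}$.

### 1.3. Outline

Section 2 puts the system in triangular form. Section 3 introduces orders of magnitude and charts near infinity. Section 4 derives lower bounds on those charts from Ax's theorem. Section 5 steers the orbits, spending four iterations per unit of depth. The Main Theorem is proved in Section 6.

## 2. Triangular coordinates

**Definition 2.1.** A set $S\subset\{1,\dots,n\}$ with complement $U$ is *basic* if $(\mathbf z_S,\mathbf w_U)$ is a transcendence basis of $\mathbb C(V)$. The *depth* of $V$ is the least $h\ge0$ for which there are a basic set $S$ and a partition $U=U_1\cup\dots\cup U_h$ such that

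$$z_j\text{ is algebraic over }\mathbb C(\mathbf z_S,\mathbf w_{U_1},\dots,\mathbf w_{U_{p-1}})\quad\text{for all }j\in U_p. \tag{3}$$

**Theorem 2.2.** *Under Hypotheses 1 and 2, basic sets exist and the depth is at most $n-1$. The depth of a product $X\times W$ is at most $1$.*

*Proof.* Rado's theorem [Ra] states that subsets $A_1,\dots,A_n$ of a matroid have an independent transversal if $\bigcup_{j\in I}A_j$ has rank at least $|I|$ for every $I$. Applied to $A_j=\{z_j,w_j\}$ and algebraic independence, it gives a basic set.

Let $S$ be a basic set of maximal size. In $\Omega_{\mathbb C(V)/\mathbb C}$, write

$$dz_j\equiv\sum_{l\in U}M_{jl}\,dw_l\pmod{d\mathbf z_S},\qquad j\in U.$$

For $J\subset U$, the set $S\cup J$ is basic exactly when the principal minor $\det M_{JJ}$ is non-zero. So all non-empty principal minors vanish.

Draw an arc $j\to l$ whenever $M_{jl}\ne0$. Suppose this graph has a cycle, possibly a loop, and let $J$ be the vertex set of a shortest one. There is no other arc inside $J$. Hence $\det M_{JJ}$ is, up to sign, the product of the entries along the cycle, a contradiction.

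The graph is therefore acyclic. Let $U_p$ be the set of vertices whose longest outgoing path has $p-1$ arcs. Linear dependence of differentials implies algebraic dependence, so (3) holds. Whenever (3) holds, $S$ is non-empty, for otherwise $z_j$ would be constant for $j\in U_1$. Thus $h\le n-1$.

If $V=X\times W$, then $|S|\le\dim X$ and $|U|\le\dim W$. Both are equalities since $\dim V=n$. So every $z_j$ is algebraic over $\mathbb C(\mathbf z_S)$. ∎

**Example 2.3.** The equation $f(f(z))+f(f(z^2))=1$ corresponds to $z_2=z_1^2$, $z_3=w_1$, $z_4=w_2$, $w_3+w_4=1$. This variety has depth $2$, with $S=\{1,3\}$, $U_1=\{2\}$ and $U_2=\{4\}$.

From now on fix $S,U_1,\dots,U_h$ as in Definition 2.1, and a proper Zariski closed subset $Z\subset V$. Put $d=|S|\ge1$, $\mathbf x=\mathbf z_S$ and $U_{\le p}=U_1\cup\dots\cup U_p$.

For $1\le p\le h$, let $V_p$ be the Zariski closure of the projection of $V$ to the coordinates $(\mathbf x,\mathbf z_{U_{\le p}},\mathbf w_{U_{\le p-1}})$. The $w$-coordinates always range over $\mathbb C^\times$. Set

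$$V_0^+=\mathbb C^d,\qquad V_p^+=V_p\times(\mathbb C^\times)^{U_p},\qquad V_{h+1}=V.$$

By (3), the $\mathbf w_{U_p}$ are algebraically independent over $\mathbb C(V_p)$. For $0\le p\le h$, the tuple $(\mathbf x,\mathbf w_{U_{\le p}})$ is a transcendence basis for both $V_{p+1}$ and $V_p^+$. So the projection $V_{p+1}\to V_p^+$ is dominant and generically finite.

Choose a non-zero regular function $\Delta_p$ on $V_p^+$ such that this projection is a finite unramified covering of smooth varieties over $\{\Delta_p\ne0\}$. We also require $\Delta_h$ to vanish on the image of $Z$.

## 3. Charts near infinity

### 3.1. Scales and windows

Fix a non-principal ultrafilter on $\mathbb N$. In what follows, numbers, points, polydiscs and holomorphic functions are sequences indexed by $\nu\in\mathbb N$, and the index is omitted. An equality or inequality is asserted for a set of $\nu$ in the ultrafilter. A *constant* does not depend on $\nu$, and neither do the data of Section 2.

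A *scale* is a real sequence $H$ that exceeds every constant. Relative to $H$, a number $a$ is:

- *$r$-bounded* if $|a|\le E_r(H^C)$ for some constant $C$;
- *$r$-moderate* if $a$ and $1/a$ are $r$-bounded;
- *$r$-large*, for $r\ge1$, if it is not $(r-1)$-bounded, that is, $|a|>E_{r-1}(H^C)$ for every constant $C$;
- *negligible* if $|a|\le H^{-C}$ for every constant $C$.

For functions, these bounds are meant uniformly on the domain. The following rules are immediate.

- The $r$-bounded numbers form a ring.
- If $a$ is $r$-bounded, then $e^a$ is $(r+1)$-moderate.
- If $\operatorname{Re}a$ is positive and $r$-large, then $e^a$ is $(r+1)$-large.
- An $r$-large number times an $(r-1)$-moderate number is $r$-large.

An *$r$-window* is an open polydisc in $\mathbb C^d$ whose radius $\rho\le1$ is $r$-moderate. Cauchy's estimates give:

**Lemma 3.1.** *Let $u$ be holomorphic and $r$-bounded on an $r$-window $P$, and let $\varepsilon>0$ be $r$-moderate. Each point of $\frac12P$ is the centre of an $r$-window contained in $P$, on which $u$ and its first derivatives differ from their central values by at most $\varepsilon$.*

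### 3.2. Charts

**Definition 3.2.** Let $0\le p\le h$. A *chart of stage $p$* consists of a scale $H$, a $0$-window $P$ and a holomorphic map

$$P\to V_p^+,\qquad\mathbf x\mapsto\big(\mathbf x,\mathbf z_{U_{\le p}}(\mathbf x),\mathbf w_{U_{\le p}}(\mathbf x)\big),$$

with the following properties on $P$.

(a) For $j\in U_{\le p}$, the function $z_j$ is $0$-bounded, $E_m(z_j)$ is $0$-moderate for $1\le m\le k_j$, and $w_j=E_{k_j}(z_j)$.

(b) For $j\in S$, the function $x_j$ is $0$-bounded. For $1\le m\le4p$, the function $E_m(x_j)$ is $0$-bounded and has modulus at least $2$.

(c) For $j\in S$, the function $\operatorname{Re}E_{4p+1}(x_j)$ is positive and $1$-large.

Thus the equations indexed by $U_{\le p}$ hold identically on a chart, and the orbits indexed by $S$ have overtaken all other quantities. A chart remains a chart when restricted to a smaller $0$-window.

**Example 3.3.** The scale $H=\nu$ and the polydisc of radius $1/2$ around $(H,\dots,H)$ give a chart of stage $0$.

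## 4. Lower bounds on a chart

Fix a scale. Let $\mathbb K$ be the ring of $0$-bounded numbers modulo the negligible ones. It is a field containing $\mathbb C$, the complex form of Robinson's asymptotic field [Ro].

Let $u$ be holomorphic and $0$-bounded on a $0$-window. Its Taylor coefficients at the centre are $0$-bounded, so they define a *reduction* $\bar u\in\mathbb K[[\xi_1,\dots,\xi_d]]$. Reduction is a homomorphism of $\mathbb C$-algebras and commutes with partial derivatives.

**Lemma 4.1.** *Let $u$ be holomorphic and $0$-bounded on a $0$-window $P$.*

*(a) If $\bar u\ne0$, then $u$ is $0$-moderate on some $0$-window contained in $P$.*

*(b) If $\bar u\notin\mathbb K$, then $\operatorname{Re}u$ is $0$-moderate on some $0$-window contained in $P$.*

*Proof.* If the maximum of $|u|$ on $\frac12P$ is negligible, Cauchy's estimates give $\bar u=0$. If the maximum of $|\operatorname{Re}u|$ on $\frac12P$ is negligible, apply the Borel–Carathéodory inequality on the lines through the centre $\mathbf x^0$. It shows that $u-u(\mathbf x^0)$ is negligible on the polydisc of a quarter of the radius, so $\bar u\in\mathbb K$.

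In each case of the lemma, the relevant maximum is therefore at least $H^{-C}$ for some constant $C$. Apply Lemma 3.1, with $\varepsilon=H^{-C}/2$, at a point where it is attained. ∎

The next theorem supplies non-zero reductions. The last iterate considered in an orbit may be too large or too small to reduce, so we allow it to be divided by a number $\gamma_j$.

**Theorem 4.2.** *Let $Y=V_p^+$ with $p\le h$, or $Y=V_{p+1}$ with $p<h$. Let $J$ be the set of $j$ such that $z_j$ is a coordinate of $Y$. Let $P$ be a $0$-window with a holomorphic map $P\to Y$ that is the identity in the $\mathbf x$-coordinates. Assume that the $z_j$, $j\in J$, are $0$-bounded on $P$, and that $w_j=E_{k_j}(z_j)$ for $j\in U_{\le p}$.*

*For $j\in J$, let $1\le m_j\le k_j$ and $\gamma_j\ne0$, with $m_j=k_j$ and $\gamma_j=1$ for $j\in U_{\le p}$. Assume that the functions*

$$y_{j,m}=E_m(z_j)\quad(1\le m<m_j),\qquad y_{j,m_j}=E_{m_j}(z_j)/\gamma_j$$

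*are $0$-moderate on $P$. Then the reductions of the coordinates of $\mathbf x$ and of all the $y_{j,m}$ are algebraically independent over $\mathbb K$.*

The proof is postponed to Section 4.1. Here is a first consequence.

**Corollary 4.3.** *After restriction to a smaller $0$-window, a chart of stage $p$ lifts to a holomorphic map $P\to V_{p+1}$ over $\{\Delta_p\ne0\}$. Every regular function on $V_{p+1}$ is $0$-bounded along the lift.*

*Proof.* By Lemma 3.1, shrink $P$ so that $E_{4p}(x_j)$ stays within $1$ of its central value for all $j\in S$. Theorem 4.2 applies to $Y=V_p^+$. For $j\in S$ we take $m_j=4p+1$, and $\gamma_j$ is the central value of $E_{4p+1}(x_j)$.

It follows that reduction is injective on $\mathbb C[\mathbf x,\mathbf w_{U_{\le p}}]$. The domain $\mathbb C[V_p^+]$ is algebraic over this subring, so each of its non-zero ideals meets the subring non-trivially. Hence $\bar\Delta_p\ne0$. By Lemma 4.1(a), we may assume that $\Delta_p$ is $0$-moderate on $P$.

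Since $P$ is simply connected, the chart lifts through the covering. A regular function on $V_{p+1}$ is integral over $\mathbb C[V_p^+][1/\Delta_p]$. Along the lift it satisfies a monic equation with $0$-bounded coefficients, so it is $0$-bounded. ∎

### 4.1. Proof of Theorem 4.2

We use the following result.

**Theorem 4.4** (Ax [Ax, Theorem 3]). *Let $F$ be a field of characteristic zero with derivations $\partial_1,\dots,\partial_d$ and common field of constants $K$. Let $u_1,\dots,u_l\in F$ be $\mathbb Q$-linearly independent modulo $K$. Let $t_1,\dots,t_l\in F^\times$ satisfy $\partial_\alpha t_\beta=t_\beta\,\partial_\alpha u_\beta$ for all $\alpha,\beta$. Then*

$$\operatorname{trdeg}_KK(u_1,\dots,u_l,t_1,\dots,t_l)\ge l+\operatorname{rank}(\partial_\alpha u_\beta).$$

It will be applied to the fraction field of $\mathbb K[[\xi]]$, whose field of constants is $\mathbb K$.

*Proof of Theorem 4.2.* Put $T_{j,0}=z_j$ for $j\in J$, and $T_{j,k_j}=w_j$ for $j\in U_{\le p}$. For all other pairs with $j\in J$ and $1\le m\le m_j$, let $T_{j,m}$ be a new indeterminate. Let $R$ be the polynomial ring in these indeterminates over $\mathbb K\otimes_{\mathbb C}\mathbb C[Y]$. It is a domain, because $Y$ is irreducible and $\mathbb C$ is algebraically closed. Reduction extends to a $\mathbb K$-algebra homomorphism

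$$\iota:R\to\mathbb K[[\xi]],\qquad\iota(T_{j,m})=\bar y_{j,m}\quad(m\ge1).$$

List the pairs $(T_{j,m-1},T_{j,m})$, $1\le m\le m_j$, as $(u_1,t_1),\dots,(u_N,t_N)$. The $d$ pairs with $j\in S$ and $m=1$ come first. They are followed by the other pairs with $j\in S$, then those with $j\in U_1$, those with $j\in U_2$, and so on. For each $j$, the index $m$ increases along the list. This list has three properties.

1. Each $u_l$ is algebraic over $\mathbb K(\mathbf x,t_1,\dots,t_{l-1})$. Indeed, $u_l$ is a coordinate of $\mathbf x$, an earlier $t$, or a $z_j$ to which (3) applies.
2. The $u_l$ are $\mathbb Q$-linearly independent modulo $\mathbb K$. For the $z_j$ this is Hypothesis 2, and the other $u_l$ are distinct new indeterminates.
3. We have $\iota(t_l)\ne0$ and $\partial_\alpha\iota(t_l)=\iota(t_l)\,\partial_\alpha\iota(u_l)$. Division by $\gamma_j$ does not affect this equation.

We show by induction on $l\ge d$ that the images of $\mathbf x,t_1,\dots,t_l$ are algebraically independent over $\mathbb K$. Modulo $\mathbb K$, the images of $u_1,\dots,u_d$ are $\xi_1,\dots,\xi_d$. So the rank in Theorem 4.4 is always $d$, and the case $l=d$ follows.

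Let $l>d$. By induction, $\iota$ is injective on $R'=\mathbb K[\mathbf x,t_1,\dots,t_{l-1}]$. By property 1, the domain $R'[u_1,\dots,u_l]$ is algebraic over $R'$, so $\iota$ is injective on it too. Hence $\iota(u_1),\dots,\iota(u_l)$ are algebraic over $\iota(R')$. By property 2, they are $\mathbb Q$-linearly independent modulo $\mathbb K$.

Theorem 4.4 now shows that the $l+d$ images of $\mathbf x,t_1,\dots,t_l$ generate a field of transcendence degree at least $l+d$. This completes the induction. ∎

## 5. Steering the orbits

**Theorem 5.1.** *If there is a chart of stage $p<h$, then there is a chart of stage $p+1$.*

### 5.1. Preliminaries

The two lemmas below are about ordinary complex numbers. The second is needed only in Section 6.

**Lemma 5.2.** *Let $m\ge1$, and suppose $|E_l(z)|\ge2$ for $1\le l\le m$. Put $c=E_m(z)$ and let $0<r\le|c|/2$. Then $E_m$ has a holomorphic right inverse on $D(c,r)$ with values in $D(z,2r/|c|)$.*

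*In particular, if $|c|\ge2\pi$, we can achieve $\operatorname{Im}E_m(z)\in2\pi\mathbb Z$ by moving $z$ a distance at most $2\pi/|c|$.*

*Proof.* A branch of the logarithm maps $D(c,r)$ into $D(E_{m-1}(z),2r/|c|)$, a disc of radius at most $1$. On a disc of radius at most $1$ around a point of modulus at least $2$, every branch of the logarithm is $1$-Lipschitz. Compose the branches that follow the orbit backwards. ∎

**Lemma 5.3.** *Let $B\ge1$, $q\ge2$ and $e^{\operatorname{Re}c}\ge10B$. There is a holomorphic map $\psi:D(0,B)\to D(c,7)$ with $E_q(\psi(\ell))=e^\ell$.*

*Proof.* Since $E_q$ has period $2\pi\mathrm i$, it suffices to treat real $c$ and find $\psi$ with values in $D(c,3)$.

For $q=2$, pick $N\in2\pi\mathbb Z\cap[e^c,e^c+2\pi]$ and put $\psi(\ell)=\operatorname{Log}(\mathrm iN+\ell)$. Then $E_2(\psi(\ell))=e^\ell$, $|\operatorname{Re}\psi-c|\le1$ and $|\operatorname{Im}\psi|\le2$.

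To pass from $q$ to $q+1$, use the map for $q$ with $e^c$ in place of $c$. Compose it with $\operatorname{Log}$, which sends $D(e^c,3)$ into $D(c,3)$. ∎

### 5.2. Proof of Theorem 5.1

Until the last step, all orders of magnitude refer to the scale $H$ of the given chart. By Corollary 4.3, we may assume that the chart lifts to $V_{p+1}$. This defines $0$-bounded holomorphic functions $z_j$ on $P$ for $j\in U_{p+1}$.

Call $j\in U_{p+1}$ *settled* on a window if $E_m(z_j)$ is $4$-moderate there for all $1\le m\le k_j$. Once an iterate has modulus at most $1$, each later iterate has modulus between two positive constants. This gives a criterion:

> $(*)$ If $E_1(z_j),\dots,E_m(z_j)$ are $4$-moderate and $|E_m(z_j)|\le1$ for some $m\ge1$, then $j$ is settled.

We will settle every $j\in U_{p+1}$ while the orbits indexed by $S$ keep growing.

**Step 1: the first large iterate.** Let $\mathbf x^0$ be the centre of $P$. For $j\in U_{p+1}$, let $m_j$ be the least $m\in\{1,\dots,k_j\}$ such that $E_m(z_j(\mathbf x^0))$ is not $0$-moderate. If there is none, put $m_j=k_j$. For $j\in S$, put $m_j=4p+1$. In both cases write

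$$a_j=E_{m_j}(z_j),\qquad\gamma_j=a_j(\mathbf x^0).$$

If a function $u$ stays within $1$ of its central value, then $|e^u|$ stays within a factor $e$ of its own. Apply Lemma 3.1 successively along each orbit. After shrinking $P$ around $\mathbf x^0$, the functions $E_m(z_j)$ with $1\le m<m_j$ and the functions $a_j/\gamma_j$ are $0$-moderate. Each $a_j$ is then $1$-moderate.

The hypotheses of Theorem 4.2 now hold for $Y=V_{p+1}$. They continue to hold, with the same $m_j$ and $\gamma_j$, on every smaller $0$-window.

Let $A$ be the set of $j\in S\cup U_{p+1}$ for which $\gamma_j$ is $1$-large. It contains $S$. If $j\in U_{p+1}\setminus A$, then $m_j=k_j$ or $\gamma_j$ is negligible. In either case $j$ is settled.

**Step 2: separating the speeds.** Let $G$ be one of the functions $a_j$ or $a_j-a_l$, with $j\ne l$ in $A$. Let $\Gamma$ be $|\gamma_j|$ or $\max(|\gamma_j|,|\gamma_l|)$ respectively.

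Then $G/\Gamma$ is a linear combination of the functions $a_j/\gamma_j$. Its coefficients have modulus at most $1$, and one has modulus $1$. By Theorem 4.2, its reduction does not lie in $\mathbb K$, at the centre of any $0$-window contained in $P$. Apply Lemma 4.1(b) to each $G/\Gamma$ in turn. Since $\Gamma$ is $1$-large, we may assume that on $P$

$$\operatorname{Re}a_j\ \text{ and }\ \operatorname{Re}(a_j-a_l)\ \text{ are $1$-large}\qquad(j\ne l\text{ in }A). \tag{4}$$

For $j\in A$, the vectors $\mathbf v\in\mathbb C^d$ such that $\partial_{\mathbf v}$ annihilates the reduction of $a_j/\gamma_j$ form a proper subspace. Choose a constant unit vector $\mathbf v$ outside all these subspaces.

After halving the radius of $P$, each $\partial_{\mathbf v}a_j/\gamma_j$ is $0$-bounded, and their product has non-zero reduction. By Lemma 4.1(a), we may assume that the product is $0$-moderate, and then so is each factor. Therefore

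$$\partial_{\mathbf v}a_j\ \text{ is $1$-large and $1$-bounded on }P\qquad(j\in A). \tag{5}$$

By (4), $\operatorname{Re}a_j$ has a fixed sign on $P$. It is positive for $j\in S$. If it is negative, then $e^{a_j}$ is $2$-moderate and has modulus at most $1$, so $j$ is settled by $(*)$.

Let $A'\supset S$ be the set of $j\in A$ with positive sign. For $j\in A'$ put $b_j=e^{a_j}$. This function is $2$-bounded and $2$-large. From (4), (5) and $\partial_{\mathbf v}b_j=b_j\,\partial_{\mathbf v}a_j$ we obtain, for $j\ne l$ in $A'$:

$$\partial_{\mathbf v}b_j\text{ is $2$-large, and so is }\frac{\partial_{\mathbf v}b_j}{\partial_{\mathbf v}b_l}\text{ or its inverse.} \tag{6}$$

**Step 3: prescribing the phases.** For $j\in S$, the function $a_j$ depends only on $x_j$. By Lemma 5.2, we can move each coordinate of the centre of $P$ by a negligible amount and reach a point $\mathbf x^1$ where

$$\operatorname{Im}a_j\in2\pi\mathbb Z\qquad(j\in S).$$

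By Lemma 3.1, there is a $1$-window $P_1\subset P$ centred at $\mathbf x^1$ on which all $a_j$ and $\partial_{\mathbf v}a_j$, $j\in A'$, stay within $1/10$ of their central values. Put $\lambda_j=\partial_{\mathbf v}b_j(\mathbf x^1)$. On $P_1$ we then have

$$\left|\frac{\partial_{\mathbf v}b_j}{\lambda_j}-1\right|\le\frac12\quad(j\in A'),\qquad\operatorname{Re}b_j\ge\frac{|b_j|}2\quad(j\in S). \tag{7}$$

Put $\theta_j=0$ for $j\in S$ and $\theta_j=\pi$ for $j\in A'\setminus S$. Start at $\mathbf x^1$ and go through the indices of $A'$ in order of increasing $|\lambda_j|$. At the turn of $j$, move from the current point $\mathbf x$ along the segment

$$\mathbf x+\frac{\mathrm is}{\lambda_j}\,\mathbf v,\qquad0\le s\le4\pi.$$

The $\lambda_j$ are $2$-large, so all these segments stay in $\frac12P_1$. By (7), the derivative of $\operatorname{Im}b_j$ with respect to $s$ is at least $1/2$. We can therefore stop at a point where $\operatorname{Im}b_j\in\theta_j+2\pi\mathbb Z$.

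This move changes each previously treated $b_l$ by at most $6\pi|\lambda_l/\lambda_j|$, which is negligible by (6). Let $\mathbf x^2$ be the final point. By Lemma 3.1, there is a $2$-window $P_2\subset P_1$ centred at $\mathbf x^2$ on which

$$\operatorname{dist}(\operatorname{Im}b_j,\ \theta_j+2\pi\mathbb Z)\le\frac12\qquad(j\in A'). \tag{8}$$

Put $c_j=e^{b_j}$, a $3$-moderate function. If $j\in A'\setminus S$, then (8) gives $\operatorname{Re}c_j\le0$. So $e^{c_j}$ is $4$-moderate and has modulus at most $1$. By $(*)$, every index of $U_{p+1}$ is now settled on $P_2$.

If $j\in S$, then $c_j=E_{4p+3}(x_j)$ is $3$-large by (7), and $\operatorname{Re}c_j\ge|c_j|/2$ by (8).

**Step 4: changing the scale.** Apply Lemma 5.2 again, moving each coordinate $x_j$ of $\mathbf x^2$ by at most $2\pi/|c_j|$. Since $c_j$ is $3$-large, we reach a point $\mathbf x^3\in\frac12P_2$ with $\operatorname{Im}c_j\in2\pi\mathbb Z$ for all $j\in S$.

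The function $E_{4p+4}(x_j)=e^{c_j}$ is $4$-bounded and $4$-large on $P_2$, and it is real and positive at $\mathbf x^3$. By Lemma 3.1, it stays within $1/2$ of that value on a $4$-window $P'\subset P_2$ centred at $\mathbf x^3$. Hence $\operatorname{Re}E_{4p+5}(x_j)$ is positive and $5$-large on $P'$ for all $j\in S$.

Define $w_j=E_{k_j}(z_j)$ for $j\in U_{p+1}$. This gives a holomorphic map

$$P'\to V_{p+1}\times(\mathbb C^\times)^{U_{p+1}}=V_{p+1}^+.$$

Take the new scale $H'=E_4(H^C)$, with the constant $C$ so large that $H'$ exceeds the finitely many $4$-bounded quantities met above. These include the inverse radius of $P'$, and the settled iterates and their inverses.

Relative to $H'$, the polydisc $P'$ is a $0$-window, and conditions (a) and (b) of Definition 3.2 hold at stage $p+1$. Every constant power of $H'$ is $4$-bounded relative to $H$. So a quantity that is $5$-large for $H$ is $1$-large for $H'$, which gives (c). ∎

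## 6. Global analysis

The equations indexed by $U$ hold on a chart of stage $h$. It remains to solve the $d$ equations indexed by $S$.

*Proof of the Main Theorem.* By Example 3.3 and Theorem 5.1, there is a chart of stage $h$, with some scale $H$. By Corollary 4.3, it lifts on a $0$-window $P$ to a holomorphic map

$$P\to V\setminus Z,\qquad\mathbf x\mapsto(\mathbf z(\mathbf x),\mathbf w(\mathbf x)),$$

with $w_j=E_{k_j}(z_j)$ for all $j\in U$.

Let $j\in S$. Both $w_j$ and $1/w_j$ are regular on $V$, so $w_j$ is $0$-moderate on $P$. By Lemma 3.1, shrink $P$ around its centre $\mathbf x^0$ so that $|w_j/w_j(\mathbf x^0)-1|\le1/2$. Then $w_j=e^{\ell_j}$ for a holomorphic function $\ell_j$ on $P$ with

$$|\ell_j|\le C\log H\le H.$$

Put $c_j=E_{4h+1}(x_j^0)$. Its real part is positive and $1$-large. So Lemma 5.3 applies to $c_j$, with $B=H$ and $q=k_j-4h-1\ge2$. Compose the resulting map with the right inverse of $E_{4h+1}$ on $D(c_j,7)$ given by Lemma 5.2. We obtain a holomorphic map

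$$\varphi_j:D(0,H)\to D\big(x_j^0,\,14/|c_j|\big),\qquad E_{k_j}(\varphi_j(\ell))=e^\ell.$$

The radii $14/|c_j|$ are negligible. Hence the continuous map

$$\mathbf x\mapsto\big(\varphi_j(\ell_j(\mathbf x))\big)_{j\in S}$$

sends $\frac12P$ into itself. Fix one index $\nu$ for which the finitely many assertions just made hold. Brouwer's theorem gives a fixed point $\mathbf x$, and there

$$E_{k_j}(x_j)=e^{\ell_j(\mathbf x)}=w_j(\mathbf x)\qquad(j\in S).$$

So $(\mathbf z(\mathbf x),\mathbf w(\mathbf x))$ is a solution of (2) in $V\setminus Z$. Since $Z$ was an arbitrary proper closed subset, the solutions are Zariski dense. Statements (a) and (b) follow from Theorem 2.2. ∎

## 7. Final remarks

The proof spends four iterations on each unit of depth, however many orbits have to be steered, and three more on the last equations. We leave the following problems open.

1. Is there a single $k$ that works for all depths? Can the bound $7$ for products be lowered to $2$?
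2. Hypothesis 2 is inherited from Zilber's conjecture. For high iterates, is it enough that no $z_j$ be constant and that no difference $z_j-z_l$, $j\ne l$, be a constant in $2\pi\mathrm i\mathbb Z$?
3. Is $(\mathbb C,+,\cdot,E_k)$ quasiminimal for some $k\ge1$? Zilber's conjecture implies that it is for every $k$.
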